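\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathbb O}
\newcommand{\Xs}{\mathscr X}
\newcommand{\Ds}{\mathscr D}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Tc}{\mathcal T}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\uu}{\mathfrak u}
\newcommand{\kk}{\mathfrak k}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
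\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\begin{document}

\title[Slodowy varieties and instantons on ALE spaces]{Springer resolutions and Slodowy varieties\\ as moduli spaces of instantons on ALE spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an adjoint group of type $A$, $D$ or $E$, and let $X$ be the ALE space with the same Dynkin diagram, that is, the minimal resolution of $\C^2/\Gamma$. We prove that the Springer resolution $T^*(G/B)$, and every Slodowy variety of $G$, is a moduli space of $G$-instantons on $X$. This extends the theorems of Nakajima and Maffei from type $A$ to all simply-laced types, including the exceptional ones. The proof is uniform, and uses principal bundles on a stacky compactification of $X$ in place of quivers. We show that each nilpotent orbit is a connected component of the moduli space of instantons on the orbifold $\C^2/\Gamma$. This attaches to the orbit a homomorphism $\Gamma\to G$, which is the holonomy at infinity for its Slodowy variety. Outside type $E_8$ the Slodowy variety is the whole moduli space of lowest charge in its topological sector, and in type $E_8$ it is a connected component. We also obtain the parabolic Slodowy varieties, the slices between any two nilpotent orbits, and Grothendieck's simultaneous resolution.
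\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and summary}

\subsection{Background}

Let $\Gamma\subset SL_2(\C)$ be a nontrivial finite subgroup and let $X\to\C^2/\Gamma$ be the minimal resolution. The exceptional curves form a Dynkin diagram of type $ADE$. Let $G$ be the adjoint simple group with this diagram, and let $r$ be its rank. With Kronheimer's metric \cite{Kr1} the surface $X$ is an ALE space. An instanton on $X$ is asymptotically flat, and its holonomy at infinity is a homomorphism from $\Gamma$ to the gauge group.

For unitary gauge groups, Kronheimer and Nakajima \cite{KN} described the moduli spaces of instantons by linear algebra, and this description led to quiver varieties. One of the first discoveries about these varieties was that they contain the Springer theory of $\mathfrak{sl}_n$. Nakajima \cite{Na1} identified the cotangent bundles of flag varieties of type $A$ with quiver varieties. He conjectured the same for all Slodowy varieties of type $A$, and Maffei \cite{Ma} proved it.

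Much less is known in other types. By Brieskorn's theorem \cite{Br,Sl}, the Slodowy variety of a subregular element is $X$ itself. Henderson and Licata \cite{HL} and Li \cite{Li} obtained Slodowy varieties of classical groups from involutions of quiver varieties of type $A$; see \cite{Na3} for the relation with orthogonal and symplectic instantons. These methods rely on the ADHM construction, which is not available for exceptional groups. For any group, Kronheimer \cite{Kr2} identified the intersection of a nilpotent orbit with a Slodowy slice with a space of instantons on $\mathbb R\times S^3$. His instantons are required to be invariant under $SU(2)$, and the resolution of the slice does not appear.

There are hints from physics that instantons on $X$ should see the nilpotent cone of the same type. Tachikawa \cite{Ta} speculated that this cone governs the way in which their moduli spaces vary with the ALE metric. Frey and Rudelius \cite{FR} use six-dimensional field theories to list the homomorphisms $\Gamma\to E_8$. They find an order on these that resembles the closure order on nilpotent orbits, and in type $D$ their labels involve the nilpotent orbits themselves.

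\subsection{Overview}

We show that all Slodowy varieties of type $ADE$ are moduli spaces of instantons, provided that the gauge group and the ALE space are given the same diagram. To our knowledge this is new even for $T^*(G/B)$ in types $E_6$, $E_7$ and $E_8$.

We follow Nakajima \cite{Na2} and Bruzzo, Pedrini, Sala and Szabo \cite{BPSS} in compactifying $X$ by a stacky curve $\Ds$ that carries the holonomy. By an instanton we mean a principal bundle on the compactification, framed along $\Ds$ by a flat bundle. For the analytic dictionary with anti-selfdual connections see \cite{Ba,ES,Na2}; it is not used in the proofs.

The argument has three steps. First, since $G$ and $X$ have the same diagram, the exceptional curves define a torsor under the maximal torus of $G$. This torsor and its deformations in the directions of the positive roots are well known \cite{FM,CL1,CL2,DW}. We show that, once framed, these deformations and their $G$-translates fill a connected component of the moduli space, and that this component is $T^*(G/B)$. The Springer map sends a bundle to its second order jet at infinity.

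Second, we push these bundles down to the orbifold $\C^2/\Gamma$. The result depends only on a nilpotent element $e$, and $\Gamma$ acts on its fibre at the origin through a homomorphism $\rho_e$.

Third, we modify the bundles lying over the Slodowy slice at $e$ along the divisor $\Ds$. This changes their holonomy from the trivial one to $\rho_e$ and removes exactly the deformations along the orbit of $e$.

\subsection{Summary of results}

Let $I$ be the set of vertices of the diagram. For $J\subset I$, let $\Xs_J$ be the compactified orbifold in which the curves indexed by $J$ are contracted, and let $P_J\subset G$ be the corresponding parabolic subgroup. Thus $\Xs_\emptyset$ compactifies $X$ and $P_\emptyset=B$, while $\Xs_I=[\PP^2/\Gamma]$. We write $\Mc_J(\rho)$ for the moduli space of all framed $G$-bundles on $\Xs_J$ with holonomy $\rho\colon\Gamma\to G$, and $\one$ for the trivial holonomy.

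\subsubsection{Trivial holonomy}

\begin{theorem*}[Theorems \ref{thm:springer} and \ref{thm:orbits}]
The variety $T^*(G/P_J)$ is a connected component of $\Mc_J(\one)$. For $J=\emptyset$ its charge is $r/2$. Every nilpotent orbit of $G$ is a connected component of $\Mc_I(\one)$.
\end{theorem*}

When $X$ moves in its versal family we obtain Grothendieck's simultaneous resolution (Theorem \ref{thm:groth}). The last assertion of the theorem assigns to a nilpotent element $e$ an instanton on $\C^2/\Gamma$. Let $c_e$ be its charge and $\rho_e\colon\Gamma\to G$ its isotropy representation at the origin.

\subsubsection{Nontrivial holonomy}

Let $S_e$ be the nilpotent Slodowy slice at $e$, and let $\tilde S_{e,J}\subset T^*(G/P_J)$ be its preimage. The following is our main result.

\begin{theorem*}[Theorems \ref{thm:main} and \ref{thm:minimal}]
Let $e$ be any nilpotent element.
\begin{enumerate}
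\item The Slodowy variety $\tilde S_e=\tilde S_{e,\emptyset}$ is a connected component of the moduli space of $G$-instantons on $X$ with holonomy $\rho_e$ and charge $r/2-c_e$.
\item If $G$ is not of type $E_8$, then $\tilde S_e$ is the entire moduli space with its holonomy, Stiefel--Whitney class and charge, and the moduli spaces of smaller charge are empty.
\item For every $J$, the variety $\tilde S_{e,J}$ is a union of connected components of $\Mc_J(\rho_e)$.
\item For every nilpotent $e'$, the variety $S_e\cap Ge'$ is a union of connected components of the moduli space of instantons on $\C^2/\Gamma$ with holonomy $\rho_e$ at infinity and isotropy $\rho_{e'}$ at the origin.
\end{enumerate}
\end{theorem*}

As a consequence we obtain the first term of the instanton partition function in each of these sectors (Corollary \ref{cor:partition}).

The isomorphisms are equivariant isomorphisms of algebraic varieties; we do not compare hyper-K\"ahler metrics. Part (2) fails in type $E_8$ (Remark \ref{rem:E8}). The homomorphism $\rho_e$ is canonically defined for all $e$. We compute it in closed form only for orbits of small height, where it is the restriction to $\Gamma$ of the Jacobson--Morozov homomorphism (Proposition \ref{prop:small}).

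\section{Preliminaries}

\subsection{Slodowy varieties}\label{sec:slodowy}

Fix $T\subset B\subset G$, with simple roots $\alpha_i$, Weyl group $W$ and Coxeter number $\mathsf h$. Let $Q\subset\Lambda$ be the root and weight lattices, normalised so that roots have squared length $2$. Then $Q$ is the character lattice of $T$. Write $P=P_J=LU$ for the Levi decomposition, where $L$ has simple roots $\alpha_j$, $j\in J$, and let $\uu$ be the Lie algebra of $U$.

Let $\Nc\subset\g$ be the nilpotent cone and put $\tilde\Nc_J=G\times^P\uu=T^*(G/P)$. The natural map $\pi\colon\tilde\Nc_J\to\Nc$ is proper. For $J=\emptyset$ it is surjective with connected fibres, and $\C[\tilde\Nc_\emptyset]=\C[\Nc]$. We let $\C^*$ act on $\g$ and $\uu$ with weight $2$.

Let $e\in\Nc$, with orbit $\OO_e$. Choose $\varphi_e\colon SL_2\to G$ with $\mathfrak{sl}_2$-triple $(e,h,f)$ and put $\gamma(t)=\varphi_e(\operatorname{diag}(t,t^{-1}))$. Define
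\[
S_e=\Nc\cap(e+\g^f),\qquad \tilde S_{e,J}=\pi^{-1}(S_e),\qquad H_e=Z_G(\varphi_e)\times\C^* .
\]
We embed the reductive group $H_e$ in $G\times\C^*$ by $(z,t)\mapsto(z\gamma(t)^{-1},t)$. We use the following standard facts \cite{Sl}, \cite[Chapter 3]{CG}. One has $\g=[\g,e]\oplus\g^f$. The group $H_e$ preserves $S_e$, and its factor $\C^*$ contracts $S_e$ to $e$ as $t\to0$. When nonempty, $\tilde S_{e,J}$ and $S_e\cap\OO_{e'}$ are smooth, of pure codimension $\dim\OO_e$ in $\tilde\Nc_J$ and $\OO_{e'}$ respectively.

\subsection{Principal bundles}

We use two general facts about $G$-bundles on a smooth variety. Both pass to smooth Deligne--Mumford stacks by descent.
\begin{itemize}
\item[(E)] A $G$-bundle defined outside a closed subset of codimension at least two extends over all points of codimension two. Isomorphisms extend uniquely across such subsets \cite[Theorem 6.13]{CTS}.
\item[(BL)] Given a Cartier divisor, a $G$-bundle is the same as a bundle on the complement, a bundle on the formal completion, and an isomorphism between them on the punctured completion \cite{BL}.
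\end{itemize}

\subsection{Contracting actions}

\begin{lemma}\label{lem:contract}
Let $F\colon Y\to M$ be a $\C^*$-equivariant morphism from a smooth, possibly disconnected variety to a smooth separated algebraic space. Suppose that a subset $Y_0\subset Y$ is given, and that:
\begin{enumerate}
\item for every $y\in Y$ the limit $\lim_{t\to0}ty$ exists and lies in $Y_0$;
\item $F$ is injective on $Y_0$ and \'etale at each point of $Y_0$;
\item the composition of $F$ with some morphism from $M$ to an affine scheme is proper.
\end{enumerate}
Then $F$ is an isomorphism onto a union of connected components of $M$.
\end{lemma}

\begin{proof}
The \'etale locus of $F$ is open and invariant and contains $Y_0$, so it is all of $Y$. Hence the diagonal is open in $Y\times_MY$, which is closed in $Y\times Y$. The complement of the diagonal in $Y\times_MY$ is therefore closed and invariant. If it were nonempty it would meet $Y_0\times Y_0$, contrary to (2). So $F$ is an open embedding. It is proper by (3).
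\end{proof}

\section{Stacky compactification of the ALE space}

\subsection{The stacks $\Xs_J$}

Let $C_i$, $i\in I$, be the exceptional curves of $X$. Contracting the curves $C_j$, $j\in J$, gives a surface $X_J$ with quotient singularities. Take the canonical smooth Deligne--Mumford stack over $X_J$ and glue it along $(\C^2\setminus0)/\Gamma$ to
\[
\Xs^\circ=[(\PP^2\setminus0)/\Gamma].
\]
The result is a smooth proper stack $\Xs_J$ with projective coarse space. It contains the divisor $\Ds=[\ell_\infty/\Gamma]$, and $\Xs^\circ$ is the total space of $\Oc(1)$ over $\Ds$. We write $V(k)=V\otimes\Oc(k\Ds)$, and $\Ds_n$ for the thickening of $\Ds$ with ideal $\Oc(-n)$.

Kleinian singularities are rational and $X$ is crepant. Hence $H^i(\Xs_J,\Oc)=0$ for $i>0$, all cohomology of $\Oc(-1)$ vanishes, and the canonical bundle is $\Oc(-3)$. We use Serre duality on $\Xs_J$ as in \cite[Appendix B]{BS}.

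The dilations of $\C^2$ act on $\Xs_J$. We let $t\in\C^*$ act on bundles by pullback under $t^{-1}$, so that
\begin{equation}\label{eq:H1}
H^1(\Ds,\Oc(-k))=(\operatorname{Sym}^{k-2}\C^2)^\Gamma
\end{equation}
has weight $k$. This space vanishes for $k\le1$. For $k=2$ it is a line, which we identify with $\C$.

\begin{lemma}\label{lem:vanishing}
Let $V$ be a vector bundle on $\Xs_J$ whose pullback to $\ell_\infty$ is trivial. Then $H^0(V(-k))=0$ for $k\ge1$ and $H^2(V(-k))=0$ for $k\le2$. Moreover $H^1(V(-2))\cong H^1(V(-1))$, and the resulting map
\[
\operatorname{res}_V\colon H^1(V(-1))\longrightarrow H^1(\Ds,V(-2))
\]
is Serre dual to the connecting map $\delta_{V^\vee}\colon H^0(\Ds,V^\vee)\to H^1(V^\vee(-1))$.
\end{lemma}

\begin{proof}
For $k\ge1$ the bundle $V(-k)|_\Ds$ has no sections. A section of $V(-1)$ therefore vanishes to every order along $\Ds$, and is zero. Serre duality gives the statement on $H^2$. The bundle $V(-1)|_\Ds$ has no cohomology, which gives the isomorphism. Finally, Serre duality exchanges the long exact sequences of the inclusions $V^\vee(-1)\subset V^\vee$ and $V(-3)\subset V(-2)$.
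\end{proof}

\subsection{The tautological torsor}

For $\alpha=\sum n_i\alpha_i\in Q$ put
\[
\Lc_\alpha=\Oc_{\Xs_J}\Big(\sum_{i\notin J}n_iC_i\Big).
\]
These line bundles define a $\C^*$-equivariant $T$-torsor $\Tc_J$, trivialised on $\Xs^\circ$. It is induced from the centre of $L$, since $\Lc_{\alpha_j}=\Oc$ for $j\in J$.

\begin{lemma}\label{lem:roots}
If $\alpha$ is a root of $\uu$, then $\delta_{\Lc_{-\alpha}}$ and $\operatorname{res}_{\Lc_\alpha}$ are isomorphisms. In particular $H^1(\Lc_\alpha(-1))$ is a line of weight $2$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:vanishing} it suffices to show that $H^0(\Lc_{-\alpha})=H^1(\Lc_{-\alpha})=0$. The first group vanishes because $\Lc_{-\alpha}$ is the ideal of a nonempty divisor.

Suppose that $J=\emptyset$. This divisor $Z$ satisfies $Z^2=-2$ and $K\cdot Z=0$. Hence $\chi(\Oc_Z)=1$ and $\chi(\Lc_{-\alpha})=0$. Since $H^2(\Lc_{-\alpha})=0$, we get $H^1(\Lc_{-\alpha})=0$.

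For general $J$, let $p$ be the map from $\Xs_\emptyset$ to the coarse space of $\Xs_J$. By the Leray sequence, $H^1(p_*\Oc(-Z))=0$. The sheaf $p_*\Oc(-Z)$ has finite colength in its reflexive hull, which is the direct image of $\Lc_{-\alpha}$ from $\Xs_J$. So $H^1(\Lc_{-\alpha})=0$ again.
\end{proof}

\section{Moduli spaces of framed bundles}

\subsection{Smoothness of the moduli space}

A homomorphism $\rho\colon\Gamma\to G$ defines a flat $G$-bundle $\Fc_\rho$ on $[\PP^2/\Gamma]$.

\begin{definition}
A \emph{$\rho$-framed bundle} on $\Xs_J$ is a $G$-bundle $\Ec$ with an isomorphism $\Ec|_\Ds\cong\Fc_\rho|_\Ds$. Its \emph{charge} is
\[
c(\Ec)=\frac1{2\mathsf h}\int_{\Xs_J}c_2(\ad\Ec)\in\Q .
\]
We denote the moduli stack of $\rho$-framed bundles by $\Mc_J(\rho)$.
\end{definition}

The group $Z_G(\rho)\times\C^*$ acts on $\Mc_J(\rho)$ by change of framing and by dilation.

\begin{proposition}\label{prop:moduli}
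The stack $\Mc_J(\rho)$ is a smooth separated algebraic space, locally of finite type. Its tangent space at $\Ec$ is $H^1(\ad\Ec(-1))$, of dimension $-\chi(\ad\Ec(-1))$.
\end{proposition}

\begin{proof}
The stacks of $G$-bundles on $\Xs_J$ and on $\Ds$ are algebraic and locally of finite type, with affine diagonal \cite[Theorem 1.2]{HR}. Hence so is $\Mc_J(\rho)$. If $u$ is an automorphism of a framed bundle, then $u-1$ is an endomorphism of $\ad\Ec$ that vanishes on $\Ds$, so $u=1$ by Lemma \ref{lem:vanishing}. The same lemma shows that the obstruction group $H^2(\ad\Ec(-1))$ is zero.

Consider two families over a discrete valuation ring, with an isomorphism $u$ over the generic point. View $u$ as a map of adjoint bundles. If it had a pole along the special fibre, its leading coefficient would be a nonzero homomorphism vanishing on $\Ds$, which is impossible. So $u$ and $u^{-1}$ extend. The extension respects the $G$-structures because $G$ is closed in $GL(\g)$. This proves separatedness.
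\end{proof}

\subsection{Jets at infinity}

Let $\Ac_n(\rho)$ be the moduli space of $\rho$-framed bundles on $\Ds_n$. For $k\ge1$, extending a bundle from $\Ds_k$ to $\Ds_{k+1}$ is unobstructed and introduces no automorphisms. The extensions form a torsor under $H^1(\Ds,\ad\Fc_\rho(-k))$. Thus $\Ac_n(\rho)$ is an iterated affine bundle, and in particular an affine variety. Restriction gives equivariant morphisms
\[
j_n\colon\Mc_J(\rho)\longrightarrow\Ac_n(\rho).
\]
By \eqref{eq:H1} we have $\Ac_3(\one)=\g$, with $\C^*$ acting with weight $2$. We write
\[
\mu=j_3\colon\Mc_J(\one)\longrightarrow\g .
\]
The differential of $\mu$ at $\Ec$ is $\operatorname{res}_{\ad\Ec}$, while the infinitesimal action of $\g$ is $\delta_{\ad\Ec}$, up to sign. By Lemma \ref{lem:vanishing},
\begin{equation}\label{eq:moment}
d\mu\text{ is injective at }\Ec\quad\Longleftrightarrow\quad\text{the $G$-orbit of $\Ec$ is open.}
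\end{equation}

\begin{lemma}\label{lem:formal}
A point of $\Mc_I(\rho)$ is determined by its images under all the $j_n$. At any given point of $\Mc_I(\rho)$, the differential of $j_n$ is injective for $n\gg0$.
\end{lemma}

\begin{proof}
For a vector bundle $V$ on $\PP^2$ and $n\gg0$, we have $H^0(V(-n))=H^1(V(-n))=0$. So every formal section of $V$ along $\ell_\infty$ extends uniquely to $\PP^2$. A formal isomorphism between two framed bundles therefore extends to an isomorphism of their adjoint bundles. The extension is $\Gamma$-equivariant and respects the $G$-structures, since this is true formally. The kernel of $dj_n$ is the image of $H^1(\ad\Ec(-n))$, which vanishes for $n\gg0$.
\end{proof}

\subsection{Contraction}

Let $J\subset J'$, and let $\Sigma$ be the finite set of singular points of $X_{J'}$. The stacks $\Xs_J$ and $\Xs_{J'}$ agree away from the preimages of $\Sigma$. By (E), a framed bundle $\Ec$ on $\Xs_J$ determines a framed bundle on $\Xs_{J'}$. We call it the \emph{contraction} of $\Ec$, and we call $\Ec$ a \emph{lift} of it. Contraction preserves all jets at infinity. It is not continuous, but it has the following property.

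\begin{lemma}\label{lem:lift}
The image under contraction of a connected component of $\Mc_J(\rho)$ is a union of connected components of $\Mc_{J'}(\rho)$.
\end{lemma}

\begin{proof}
Consider the universal bundle over an \'etale neighbourhood $Y$ of a point $y\in\Mc_{J'}(\rho)$. The space of isomorphisms between this family and the constant family with fibre $y$ is smooth over $Y\times\Xs_{J'}$, and it has a section over $y\times\Xs_{J'}$. The stabilisers are finite, hence linearly reductive. So for each $p\in\Sigma$ there is a section over the henselisation of $Y\times X_{J'}$ at $(y,p)$.

After replacing $Y$ by a smaller connected \'etale neighbourhood, the family is therefore constant over an \'etale neighbourhood of $Y\times\Sigma$. Given a lift of any member of the family, we use this lift as a constant family near $\Sigma$, and glue it to the given family away from $\Sigma$. This produces a family of lifts parametrised by $Y$. Hence the set of components of $\Mc_J(\rho)$ that contain a lift of $y$ is locally constant in $y$.
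\end{proof}

\section{Trivial holonomy}

\subsection{Cotangent bundles of flag varieties}

We regard $\Tc_J$ as a point of $\Mc_J(\one)$, by extending its structure group to $G$.

\begin{theorem}\label{thm:springer}
The connected component of $\Tc_J$ in $\Mc_J(\one)$ is $G\times\C^*$-equivariantly isomorphic to $\tilde\Nc_J=T^*(G/P)$. Under this isomorphism $\mu$ becomes $\pi$.
\end{theorem}

\begin{proof}
Let $N$ be the moduli functor of $P$-bundles trivialised on $\Ds$ whose associated framed $L$-bundle is isomorphic to $\Tc_J\times^TL$. Such an isomorphism is unique. So $N$ is also the functor of torsors under the unipotent group scheme $\Tc_J\times^TU$, trivialised on $\Ds$. As $\Tc_J$ comes from the centre of $L$, the group $P$ acts on $N$ by change of framing.

Choose a central series of $U$ whose quotients are root groups. At the step with root $\alpha$, the problem of lifting a framed torsor is governed by the cohomology of $\Lc_\alpha(-1)$. By Lemmas \ref{lem:vanishing} and \ref{lem:roots} there are no automorphisms and no obstructions, and the lifts form a torsor under a line of weight $2$. Thus $N$ is represented by an iterated affine line bundle. Each of these bundles has a $\C^*$-equivariant section, because its base is affine. It follows that $N$ is a vector space on which $\C^*$ acts with weight $2$, namely
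\[
N=\bigoplus_{\alpha\text{ root of }\uu}H^1(\Lc_\alpha(-1)),
\]
with origin $\Tc_J$. The action of $P$ commutes with $\C^*$, so it is linear. For the same reason $\mu\colon N\to\g$ is linear. By Lemma \ref{lem:roots} it is an isomorphism of $P$-modules onto $\uu$.

Extension of the structure group and change of framing now give an equivariant morphism
\[
F\colon G\times^P\uu\longrightarrow\Mc_J(\one),\qquad \mu\circ F=\pi .
\]
Since $H^1(\Oc(-1))=0$, the tangent space of the target at $\Tc_J$ is
\[
\bigoplus_{\alpha\text{ root of }\uu}\Big(H^1(\Lc_{-\alpha}(-1))\oplus H^1(\Lc_\alpha(-1))\Big).
\]
By Lemma \ref{lem:roots}, the infinitesimal action maps $\g/\mathfrak p$ isomorphically onto the sum of the first terms. The second terms form $N$. So $F$ is \'etale along the zero section $G/P$. The stabiliser of $\Tc_J$ in $G$ contains $P$ and has Lie algebra $\mathfrak p$, so it equals $P$. Thus $F$ is injective on the zero section. Finally $\pi$ is proper, and Lemma \ref{lem:contract} applies.
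\end{proof}

\subsection{The simultaneous resolution}

Write $\C^2/\Gamma$ as a weighted homogeneous hypersurface $\{\phi=0\}$, with semiuniversal deformation $\phi+\sum u_i\phi_i$. The parameter $u_i$ has weight $2d_i$, where $d_1,\dots,d_r\ge2$ are the degrees of $W$. After the base change $\h\to\h/W$, with $\h$ the reflection representation placed in weight $2$, the family has a $\C^*$-equivariant simultaneous resolution. For $\zeta\ne0$ its fibre $X_\zeta$ contains fewer than $r$ irreducible compact curves \cite{Sl}.

We compactify the fibres in a weighted projective stack by the equation $\phi+\sum u_i\phi_ix_0^{2d_i}=0$, where $x_0$ has weight $1$. This gives a smooth proper family over $\h$ with central fibre $\Xs_\emptyset$. Its fibres have canonical bundle $\Oc(-3)$ by adjunction, and they all contain the same thickening $\Ds_3$. As in Proposition \ref{prop:moduli}, the $\one$-framed bundles on the fibres form a separated algebraic space $\Mc_\h$, smooth over $\h$, and there is a morphism $\mu\colon\Mc_\h\to\g$.

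\begin{theorem}\label{thm:groth}
The connected component of $\Tc_\emptyset$ in $\Mc_\h$ is isomorphic to $G\times^B\mathfrak b$. Under this isomorphism $\mu$ is Grothendieck's map to $\g$, and the projection to $\h$ is the natural map to $\mathfrak b/\uu$ followed by a linear isomorphism.
\end{theorem}

\begin{proof}
Since $\Oc(-1)$ has no cohomology on the fibres, the space of framed $T$-torsors is \'etale and separated over $\h$. The germ of a section through the fixed point $\Tc_\emptyset$ extends, by means of the $\C^*$-action, to a section $\zeta\mapsto\Tc_\zeta$ over all of $\h$.

Define $N$ as in the previous proof, now relative to $\h$. The spaces $H^1(\Lc_\alpha(-1))$ form equivariantly trivial line bundles of weight $2$ on $\h$. So $N$ is again a vector space of weight $2$, and there is an exact sequence of $B$-modules $0\to\uu\to N\to\h\to0$. The map $\mu\colon N\to\mathfrak b$ is linear and is the identity on $\uu$.

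The kernel of $\mu$ embeds in $\h$, so it consists of $B$-fixed points. The only $T$-fixed point of $N$ over $\zeta$ is $\Tc_\zeta$. If it is fixed by $B$, then $\delta_{\Lc_{\alpha_i}}=0$ for all $i$. Each $\Lc_{\alpha_i}$ then has a section that does not vanish on $\Ds$. Their zero loci are $r$ compact divisors in $X_\zeta$ with nondegenerate intersection matrix, so $\zeta=0$. Hence $N\cong\mathfrak b$, and we conclude with Lemma \ref{lem:contract} as before.
\end{proof}

In particular, every regular semisimple orbit of $G$ is a component of a moduli space of instantons on some $X_\zeta$.

\subsection{Nilpotent orbits}

From now on we identify $\tilde\Nc_J$ with its image in $\Mc_J(\one)$. Since $\Ac_n(\one)$ is affine and $\C[\tilde\Nc_\emptyset]=\C[\Nc]$, there are unique $G\times\C^*$-equivariant morphisms $a_n\colon\Nc\to\Ac_n(\one)$ such that
\begin{equation}\label{eq:factor}
j_n=a_n\circ\mu
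\end{equation}
on $\tilde\Nc_\emptyset$. Here $a_3$ is the inclusion of $\Nc$ in $\g$. By Lemma \ref{lem:formal}, the contraction to $\Xs_I$ of a point $x\in\tilde\Nc_\emptyset$ depends only on $e=\mu(x)$. We denote it by $\bar\Ec_e$.

The torsor $\Tc_J$ is the contraction of $\Tc_\emptyset$. By Lemma \ref{lem:lift}, every point of $\tilde\Nc_J$ is therefore the contraction of a point of $\tilde\Nc_\emptyset$. So \eqref{eq:factor} holds at every point of $\tilde\Nc_J$. It then holds as an identity of morphisms, because $\tilde\Nc_J$ is reduced.

\begin{theorem}\label{thm:orbits}
The map $\mu$ is an isomorphism from the connected component of $\bar\Ec_e$ in $\Mc_I(\one)$ onto the orbit $\OO_e$.
\end{theorem}

\begin{proof}
Let $Y$ be this component. By Lemma \ref{lem:lift}, each $y\in Y$ is the contraction of a point of $\tilde\Nc_\emptyset$, so that $y=\bar\Ec_{\mu(y)}$. Hence $\mu$ maps $Y$ injectively to $\Nc$, and \eqref{eq:factor} holds on the smooth space $Y$. By Lemma \ref{lem:formal}, it follows that $d\mu$ is injective at every point of $Y$. By \eqref{eq:moment}, all $G$-orbits in $Y$ are open. So $Y$ is a single orbit, and $\mu$ maps it isomorphically onto $\OO_e$.
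\end{proof}

\begin{definition}
We put $c_e=c(\bar\Ec_e)$, and we denote by $\rho_e\colon\Gamma\to G$ the isotropy representation of $\bar\Ec_e$ at the origin. The number $c_e$ and the conjugacy class of $\rho_e$ depend only on $\OO_e$.
\end{definition}

\section{Nontrivial holonomy}

\subsection{Modification at infinity}

Fix $e\in\Nc$ and write $S=S_e$, $H=H_e$ and $\rho=\rho_e$. The point $\bar\Ec_e$ is fixed by $H$ and has no automorphisms. So it is a $\Gamma\times H$-equivariant bundle on $\PP^2$. The action on its fibre at the origin is given by a homomorphism $\Gamma\times H\to G$ extending $\rho$. Let $\Fc$ be the trivial bundle on $\PP^2$ with the equivariant structure defined by this homomorphism. As a $\Gamma$-equivariant bundle it is $\Fc_\rho$, so $H$ acts on $\Mc_J(\rho)$ and on $\Ac_n(\rho)$.

There is a $\Gamma\times H$-equivariant isomorphism
\[
\iota\colon\bar\Ec_e|_{\C^2}\longrightarrow\Fc|_{\C^2}.
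\]
Indeed, the scheme of isomorphisms between the two bundles is smooth and affine over $\C^2$, and it has a fixed point over the origin. By linear reductivity there is an equivariant formal section through this point. This section pulls back each $\C^*$-eigenfunction to a homogeneous polynomial, so it is algebraic.

The morphisms $a_n|_S$ define an $H$-equivariant family $\hat\Ec$ of $\one$-framed bundles on the formal completion $\hat\Ds$, parametrised by $S$. The next proposition extends $\iota$ to this family.

\begin{proposition}\label{prop:modify}
There are an $H$-equivariant family $\hat\Ec'$ of $\rho$-framed bundles on $\hat\Ds$, parametrised by $S$, and an equivariant isomorphism between $\hat\Ec$ and $\hat\Ec'$ with poles of finite order along $\Ds$, such that:
\begin{enumerate}
\item over $e\in S$, the bundle $\hat\Ec'$ is $\Fc$ and the isomorphism is $\iota$;
\item for $n\gg0$, the classifying morphism $a_n'\colon S\to\Ac_n(\rho)$ of $\hat\Ec'$ is a closed embedding.
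\end{enumerate}
\end{proposition}

\begin{proof}
Write $\C[S]=\bigoplus_{d\ge0}R_d$ for the grading given by the contracting action, so that $R_0=\C$. Cover $\ell_\infty$ by two $\Gamma$-stable affine open sets $U_0$ and $U_1$, with intersection $U_{01}$. If $U_*$ is one of these three sets, a function on the punctured completion of $S\times\PP^2$ along $S\times U_*$ is a series
\[
\sum_{k\gg-\infty}\psi_k,\qquad \psi_k\in\C[S]\otimes H^0(U_*,\Oc(-k)).
\]

Over $U_i$, the framings identify $\hat\Ec$ with the constant family $\bar\Ec_e$ along $\Ds$. Since $U_i$ is affine and $\Gamma\times H$ is linearly reductive, this identification lifts order by order to an equivariant isomorphism $\theta_i$ on the completion. After composing $\theta_i$ with the inverse of its value at $e$, we may assume that it is the identity over $e$. Then
\[
g=\iota\,\theta_0\theta_1^{-1}\iota^{-1}
\]
is a $G$-valued series over $U_{01}$. It is invariant under $\Gamma\times H$, which acts on $G$ by conjugation, and it equals $1$ over $e$.

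View $G$ inside $\operatorname{End}(\g)$. The weights of $\C^*\subset H$ on $\operatorname{End}(\g)$ are bounded in absolute value by some integer $m$, and $R_d\otimes H^0(U_*,\Oc(-k))$ has weight $d-k$. Hence an invariant series contains only terms with
\begin{equation}\label{eq:bound}
|d-k|\le m .
\end{equation}
Therefore any formal sum over $d\ge0$ of invariant terms is a series of the above kind, with a pole of order at most $m$. Consider the pronilpotent Lie algebras
\[
\kk(U_*)=\prod_{d\ge1}\ \bigoplus_{k\in\Z}\big(\g\otimes R_d\otimes H^0(U_*,\Oc(-k))\big)^{\Gamma\times H},
\]
and let $\kk^+\subset\kk(U_{01})$ be the subalgebra of terms with $k\ge1$. We have $g\in\exp\kk(U_{01})$. Since $H^1(\ell_\infty,\Oc(-k))=0$ for $k\le0$,
\[
\kk(U_{01})=\kk(U_0)+\kk^++\kk(U_1)
\]
in each degree $d$. It follows by successive approximation that
\begin{equation}\label{eq:birkhoff}
g=g_0\,g'g_1,\qquad g_i\in\exp\kk(U_i),\quad g'\in\exp\kk^+ .
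\end{equation}
Indeed, if such a factorisation holds in degrees less than $d$, the error in degree $d$ is central modulo higher degrees, and it can be distributed among the three factors. The process converges by \eqref{eq:bound}.

The series $g'$ is regular and equals $1$ along $\Ds$. It is therefore the transition function of an equivariant family $\hat\Ec'$ of $\rho$-framed bundles. The maps $g_0^{-1}\iota\theta_0$ and $g_1\iota\theta_1$ define the required isomorphism, and (1) holds.

To prove (2), let $v$ be a Zariski tangent vector to $S$ at $e$ that is killed by all the $da_n'$. Put $V=\ad\bar\Ec_e$. The derivative of $\hat\Ec$ along $v$ is a class
\[
\xi\in H^1(\hat\Ds,V(-1))=\varprojlim H^1\big(V(-1)/V(-n)\big).
\]
By assumption, the derivative of $g'$ along $v$ is a coboundary. By \eqref{eq:birkhoff}, the derivative of $g$ is then a coboundary once poles are allowed. So $\xi$ dies in $H^1(\hat\Ds,V(l))$ for some $l\ge0$, and it is the image of an element of $H^0(V(l)/V(-1))$ under the connecting map.

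This connecting map factors through $H^1(\Xs_I,V(-1))$. Thus $\xi$ is the restriction of a tangent vector $\eta$ to $\Mc_I(\one)$ at $\bar\Ec_e$. Restricting further to $\Ds_3$ gives $v=d\mu(\eta)$, which lies in $[\g,e]$ by Theorem \ref{thm:orbits}. But $v\in\g^f$, so $v=0$.

Hence $da_n'$ is injective at $e$ for $n\gg0$. The image of $\C[\Ac_n(\rho)]$ in $\C[S]$ is then a graded subalgebra that spans the cotangent space at $e$. By the graded Nakayama lemma it is all of $\C[S]$.
\end{proof}

\subsection{Slodowy varieties}

Let $Y$ be one of the smooth varieties
\[
\tilde S_{e,J}\subset\Mc_J(\one),\qquad S\cap\OO_{e'}\subset\Mc_I(\one),
\]
where the second inclusion is given by Theorem \ref{thm:orbits}. In the second case put $J=I$. By \eqref{eq:factor}, the completion along $\Ds$ of the universal bundle over $Y$ is $\mu^*\hat\Ec$. Using (BL), we replace this completion by $\mu^*\hat\Ec'$ and leave the bundle unchanged away from $\Ds$. This defines an $H$-equivariant morphism
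\begin{equation}\label{eq:Psi}
\Psi\colon Y\longrightarrow\Mc_J(\rho),\qquad j_n\circ\Psi=a_n'\circ\mu .
\end{equation}

\begin{lemma}\label{lem:index}
For every $y\in Y$ we have
\[
\dim_{\Psi(y)}\Mc_J(\rho)=\dim_y\Mc_J(\one)-\dim\OO_e=\dim Y,\qquad c(\Psi(y))=c(y)-c_e .
\]
\end{lemma}

\begin{proof}
Choose $l\ge0$ such that $\ad\hat\Ec(-l)\subset\ad\hat\Ec'$. This inclusion stays injective over each point of $S$. So the quotients of $\ad\hat\Ec$ and $\ad\hat\Ec'$ by $\ad\hat\Ec(-l)$ are flat families, over the connected base $S$, of sheaves on a thickening of $\Ds$. The changes in $\chi(\ad(-1))$ and in the charge caused by $\Psi$ are computed from these two sheaves. They therefore depend neither on $Y$ nor on $y$.

We evaluate them for $y=\bar\Ec_e$, where $\Psi(y)=\Fc$. The bundle $\bar\Ec_e$ has charge $c_e$ and lies in a component of dimension $\dim\OO_e$. The bundle $\Fc$ has charge $0$ and satisfies $H^1(\ad\Fc(-1))=0$. The equality with $\dim Y$ follows from Section \ref{sec:slodowy}.
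\end{proof}

\begin{theorem}\label{thm:main}
Let $e$ and $e'$ be nilpotent elements.
\begin{enumerate}
\item The morphism $\Psi$ identifies $\tilde S_{e,J}$ with a union of connected components of $\Mc_J(\rho_e)$. For $J=\emptyset$ this is a single component, of charge $r/2-c_e$.
\item The morphism $\Psi$ identifies $S_e\cap\OO_{e'}$ with a union of connected components of $\Mc_I(\rho_e)$. The bundles in these components have isotropy $\rho_{e'}$ at the origin and charge $c_{e'}-c_e$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We apply Lemma \ref{lem:contract} to $\C^*\subset H$, with $Y_0=\mu^{-1}(e)$. Since $\mu\colon Y\to S$ is proper, all limits exist and lie in $Y_0$. By \eqref{eq:Psi} and Proposition \ref{prop:modify}, the composition $j_n\circ\Psi$ is proper for $n\gg0$.

On the scheme-theoretic fibre $\mu^{-1}(e)$, the morphism $\Psi$ replaces the completion of $\bar\Ec_e$ by that of $\Fc$, using the fixed isomorphism $\iota$. This operation can be reversed, so $\Psi$ is a monomorphism on this fibre. Now let $v$ be a tangent vector to $Y$ at a point of $Y_0$, with $d\Psi(v)=0$. By \eqref{eq:Psi} and Proposition \ref{prop:modify} we have $d\mu(v)=0$. So $v$ is tangent to $\mu^{-1}(e)$, and therefore $v=0$. By Lemma \ref{lem:index}, $\Psi$ is \'etale along $Y_0$. All hypotheses of Lemma \ref{lem:contract} hold.

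The variety $\tilde S_e$ is connected because the Springer fibre $Y_0$ is. There are $r\mathsf h$ roots, and on $\Xs_\emptyset$ each satisfies $c_1(\Lc_\alpha)^2=-2$. Hence $c_2(\ad\Tc_\emptyset)=r\mathsf h$ and $c(\Tc_\emptyset)=r/2$. Lemma \ref{lem:index} now gives the charge.

(2) Here $j_n\circ\Psi$ is a locally closed embedding for $n\gg0$. So $\Psi$ is injective with injective differential, and by Lemma \ref{lem:index} it is an open embedding. The images for different orbits $\OO_{e'}$ are disjoint, because $a_n'$ is injective.

Contraction commutes with modification along $\Ds$. The union of these images is therefore the contraction of $\Psi(\tilde S_e)$. By (1) and Lemma \ref{lem:lift}, it is a union of connected components. A partition of such a union into open sets is a partition into unions of components. Finally, $\Psi$ does not change the bundle near the origin, and the charge is given by Lemma \ref{lem:index}.
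\end{proof}

\subsection{Orbits of small height}

Let $\g_k$ be the $k$-eigenspace of $\ad h$. The \emph{height} of $e$ is the largest $k$ with $\g_k\ne0$. Let $d_\Gamma$ be the smallest degree of a nonconstant $\Gamma$-invariant polynomial. It equals $2,4,6,8,12$ in types $A,D,E_6,E_7,E_8$ respectively. For orbits of small height, $\bar\Ec_e$ is one of the $SU(2)$-invariant instantons of \cite{Kr2}.

\begin{proposition}\label{prop:small}
If the height of $e$ is at most $d_\Gamma+1$, then $\rho_e$ is conjugate to $\varphi_e|_\Gamma$, and $c_e$ is the Dynkin index of $\varphi_e$ divided by $|\Gamma|$.
\end{proposition}

\begin{proof}
The fixed locus of $\C^*\subset H$ in $\Ac_n(\one)$ is an iterated affine bundle with fibres $\g_k\otimes H^1(\Ds,\Oc(-k))$. By \eqref{eq:H1} and the hypothesis, these vanish for $k\ne2$. By Lemma \ref{lem:formal}, $\bar\Ec_e$ is thus the only fixed point of $\Mc_I(\one)$ with $\mu=e$.

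The generator of $H^1(\ell_\infty,\Oc(-2))\subset H^1(\PP^2\setminus0,\Oc(-1))$ defines a framed extension of $\Oc$ by $\Oc$ on $\PP^2\setminus0$, which is equivariant under $SL_2\supset\Gamma$. Over $\C^2\setminus0$ it is the Koszul extension $0\to\Oc\to\Oc\otimes\C^2\to\Oc\to0$. So it extends to a bundle on $\PP^2$ with $c_2=1$, whose isotropy representation at the origin is the standard one. Extending its structure group by $\varphi_e$ gives a fixed point with $\mu=e$.
\end{proof}

\begin{example}
The orbit $E_8(a_7)$ has dimension $208$, height $10$ and Dynkin index $40$. Its Slodowy variety has dimension $32$. It parametrises $E_8$-instantons of charge $4-\frac{40}{120}=\frac{11}3$ on the ALE space of type $E_8$, whose holonomy group at infinity is the alternating group on five letters.
\end{example}

\section{Minimal charge and instanton partition functions}

In this section $J=\emptyset$, and $E\subset X$ is the exceptional divisor.

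\subsection{Degenerations}

Two $\rho$-framed bundles $\Ec$ and $\Ec'$ are topologically identified near infinity. The first obstruction to extending this identification over $X$ is their \emph{relative Stiefel--Whitney class}
\[
w(\Ec,\Ec')\in H^2_c(X;\pi_1(G))=Q\otimes\Lambda/Q .
\]
It is additive and invariant under deformation.

\begin{lemma}\label{lem:degenerate}
Consider a $G$-bundle on $(\Xs_\emptyset\times\A^1)\setminus(E\times0)$, framed along $\Ds\times\A^1$, with fibre $\Ec_1$ at $t=1$. By \textup{(E)} it extends outside a finite subset of $E\times0$, and the restriction of this extension to $t=0$ extends to a framed bundle $\Ec_0$. We have $w(\Ec_0,\Ec_1)=0$ and $c(\Ec_0)\le c(\Ec_1)$. If the charges are equal, then $\Ec_0$ and $\Ec_1$ lie in the same connected component of the moduli space.
\end{lemma}

\begin{proof}
Removing finitely many points does not affect the obstruction class in degree two, so $w(\Ec_0,\Ec_1)=0$. The adjoint bundle extends to a reflexive sheaf $\mathcal V$ on $\Xs_\emptyset\times\A^1$, which is flat over $\A^1$. Its special fibre $\mathcal V_0$ is torsion free, with double dual $\ad\Ec_0$. The length of $\ad\Ec_0/\mathcal V_0$ equals $2\mathsf h\,(c(\Ec_1)-c(\Ec_0))$. If it is zero, then $\mathcal V$ is locally free. The $G$-structure then extends over the missing points, because $GL(\g)/G$ is affine.
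\end{proof}

\subsection{Minimal charge}

\begin{theorem}\label{thm:minimal}
Suppose that $G$ is not of type $E_8$. Let $\Ec\in\Mc_\emptyset(\rho_e)$ have zero Stiefel--Whitney class relative to the bundles in $\Psi(\tilde S_e)$. Then $c(\Ec)\ge r/2-c_e$, with equality if and only if $\Ec\in\Psi(\tilde S_e)$.
\end{theorem}

\begin{proof}
The map $(x,t)\mapsto t^{-1}x$ extends to a morphism $\Xs^\circ\times\A^1\to\Xs^\circ$, which for $t=0$ is the projection to $\Ds$. So Lemma \ref{lem:degenerate} applies to the family $t\cdot\Ec$, and the limit is isomorphic to $\Fc_{\rho_e}$ on $\Xs^\circ$. By that lemma, it suffices to treat the case in which $\Ec$ itself has this property.

Suppose first that $e=0$, so that $\rho_e=\one$, $c_e=0$ and $\Psi$ is the identity. Then $\Ec$ is trivialised on $\Xs^\circ$. Let $R$ be the local ring at the generic point of $C_i$, with uniformiser $\varpi$ and fraction field $K$. The extension of the trivial bundle over this point is an element of $G(K)/G(R)$. By the Iwasawa decomposition it has a representative $u\varpi^{\nu}$, where $u\in U(K)$ and $\nu$ is a cocharacter of $T$.

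Change the framing by $\sigma(t)$, where $\sigma$ is a regular dominant cocharacter. The representative becomes $\sigma(t)u\sigma(t)^{-1}\varpi^\nu$, which is polynomial in $t$ and equals $\varpi^\nu$ at $t=0$. By Lemma \ref{lem:degenerate} again, we may therefore assume that $\Ec$ is induced from a $T$-torsor. This torsor is given by a homomorphism $\lambda$ from the character lattice $Q$ to the lattice $Q$ of exceptional divisors. Since $\sum_\alpha(\alpha,x)\,\alpha=2\mathsf h\,x$, where the sum runs over the roots, we have
\begin{equation}\label{eq:charge}
c(\Ec)=\frac1{4\mathsf h}\sum_\alpha|\lambda\alpha|^2=\frac12\tr(\lambda^t\lambda).
\end{equation}
The torsor $\Tc_\emptyset$ corresponds to $\lambda=1$, and $w(\Ec,\Tc_\emptyset)$ is the class of $\lambda-1$ modulo $\Hom(\Lambda,Q)$. By Lemma \ref{lem:lattice} we get $c(\Ec)\ge r/2$, with equality only for $\lambda\in W$. In that case $\Ec$ is a $G$-translate of $\Tc_\emptyset$, so it lies in $\tilde\Nc_\emptyset$.

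For general $e$, use $\iota$ to replace $\Fc$ by $\bar\Ec_e$ along $\Ds$. This turns $\Ec$ into a $\one$-framed bundle $\Ec^\flat$ with $\mu(\Ec^\flat)=e$. As in Lemma \ref{lem:index}, we have $c(\Ec^\flat)=c(\Ec)+c_e$. The same operation turns $\Psi(x)$ into $x$ for every $x\in\pi^{-1}(e)$. It changes neither the bundles on $X$ nor their identification over $X\setminus E$. Hence $w(\Ec^\flat,x)=w(\Ec,\Psi(x))=0$. The first case now gives the inequality. If equality holds, then $\Ec^\flat\in\pi^{-1}(e)$ and $\Ec=\Psi(\Ec^\flat)$.
\end{proof}

\begin{remark}\label{rem:E8}
In type $E_8$ all Stiefel--Whitney classes vanish and the theorem fails, even if the charge is fixed. Take $\lambda=(\alpha,\cdot)\,\beta$, where $\alpha$ is a root and $|\beta|^2=4$. By \eqref{eq:charge} this gives a $T$-fixed bundle of charge $4=r/2$. It does not lie in $T^*(G/B)$, whose $T$-fixed points correspond to the elements $\lambda\in W$.
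\end{remark}

\subsection{Partition functions}

The contribution of a moduli space to the partition function of the pure five-dimensional gauge theory is the equivariant Euler characteristic of its structure sheaf. Its contribution to the Vafa--Witten partition function is its topological Euler characteristic.

\begin{corollary}\label{cor:partition}
At $(z,t)\in H_e$, the component $\Psi(\tilde S_e)$ contributes
\[
\frac{\prod_{i=1}^r(1-t^{2d_i})}{\det\big(1-t^2\operatorname{Ad}(z\gamma(t)^{-1})\,\big|\,\g^f\big)}
\]
to the five-dimensional partition function with holonomy $\rho_e$. Its Betti numbers are those of the Springer fibre of $e$. Outside type $E_8$, these data give the terms of lowest charge in the two partition functions of this topological sector.
\end{corollary}

\begin{proof}
The variety $S_e$ is a normal complete intersection in $e+\g^f$, cut out by the fundamental invariants \cite{Sl,Pr}. Its resolution $\tilde S_e$ has trivial canonical bundle, so the higher cohomology of its structure sheaf vanishes by the Grauert--Riemenschneider theorem. This gives the formula. The contracting action shows that $\tilde S_e$ has the cohomology of the Springer fibre. The last assertion is Theorem \ref{thm:minimal}.
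\end{proof}

\appendix

\section{A lattice inequality}

\begin{lemma}\label{lem:lattice}
Suppose that $\Lambda\ne Q$, and let $\lambda$ be an endomorphism of $Q$ with $(\lambda-1)\Lambda\subset Q$. Then $\tr(\lambda^t\lambda)\ge r$, with equality if and only if $\lambda\in W$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the set of shortest vectors in a nontrivial coset of $Q$ in $\Lambda$, and let $s$ be their squared length. The set $\Omega$ is stable under $W$, which acts irreducibly. Hence, for any linear map $M$,
\begin{equation}\label{eq:average}
\frac1{|\Omega|}\sum_{\omega\in\Omega}|M\omega|^2=\frac sr\tr(M^tM).
\end{equation}
The map $\lambda$ preserves the coset, so $|\lambda\omega|^2\ge s$ for $\omega\in\Omega$. This gives the inequality.

Suppose that equality holds. Then $\lambda\Omega\subset\Omega$. Since $\Lambda$ and $Q$ are dual lattices, $\lambda^t$ satisfies the same hypotheses, and so $\lambda^t\Omega\subset\Omega$. Thus the symmetric map $M=\lambda^t\lambda$ preserves $\Omega$, and \eqref{eq:average} gives $\tr M^2=r=\tr M$. It follows that $\tr(M-1)^2=0$, so $M=1$.

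Hence $\lambda$ is an automorphism of the root system that acts trivially on $\Lambda/Q$. A nontrivial diagram automorphism acts nontrivially on $\Lambda/Q$, so $\lambda\in W$. The converse is clear.
\end{proof}

\begin{thebibliography}{BPSS}

\bibitem[Ba]{Ba} S. Bando, \emph{Einstein--Hermitian metrics on non-compact K\"ahler manifolds}, in: Einstein metrics and Yang--Mills connections, Dekker, 1993, 27--33.

\bibitem[BL]{BL} A. Beauville and Y. Laszlo, \emph{Un lemme de descente}, C. R. Acad. Sci. Paris \textbf{320} (1995), 335--340.

\bibitem[Br]{Br} E. Brieskorn, \emph{Singular elements of semi-simple algebraic groups}, Actes du Congr\`es International des Math\'ematiciens (Nice, 1970), vol. 2, 279--284.

\bibitem[BPSS]{BPSS} U. Bruzzo, M. Pedrini, F. Sala and R. J. Szabo, \emph{Framed sheaves on root stacks and supersymmetric gauge theories on ALE spaces}, Adv. Math. \textbf{288} (2016), 1175--1308.

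\bibitem[BS]{BS} U. Bruzzo and F. Sala, \emph{Framed sheaves on projective stacks}, Adv. Math. \textbf{272} (2015), 20--95.

\bibitem[CL1]{CL1} Y. Chen and N. C. Leung, \emph{ADE bundles over surfaces with ADE singularities}, arXiv:1209.4979.

\bibitem[CL2]{CL2} Y. Chen and N. C. Leung, \emph{ADE bundles over ADE singular surfaces and flag varieties of ADE type}, arXiv:1811.02777.

\bibitem[CG]{CG} N. Chriss and V. Ginzburg, \emph{Representation theory and complex geometry}, Birkh\"auser, 1997.

\bibitem[CTS]{CTS} J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc, \emph{Fibr\'es quadratiques et composantes connexes r\'eelles}, Math. Ann. \textbf{244} (1979), 105--134.

\bibitem[DW]{DW} R. Donagi and M. Wijnholt, \emph{The M-theory three-form and singular geometries}, arXiv:2310.05838.

\bibitem[ES]{ES} P. Eyssidieux and F. Sala, \emph{Instantons and framed sheaves on K\"ahler Deligne--Mumford stacks}, arXiv:1404.3504.

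\bibitem[FR]{FR} D. D. Frey and T. Rudelius, \emph{6D SCFTs and the classification of homomorphisms $\Gamma_{ADE}\to E_8$}, Adv. Theor. Math. Phys. \textbf{24} (2020), 709--756.

\bibitem[FM]{FM} R. Friedman and J. W. Morgan, \emph{Exceptional groups and del Pezzo surfaces}, Contemp. Math. \textbf{312} (2002), 101--116.

\bibitem[HR]{HR} J. Hall and D. Rydh, \emph{Coherent Tannaka duality and algebraicity of Hom-stacks}, Algebra Number Theory \textbf{13} (2019), 1633--1675.

\bibitem[HL]{HL} A. Henderson and A. Licata, \emph{Diagram automorphisms of quiver varieties}, Adv. Math. \textbf{267} (2014), 225--276.

\bibitem[Kr1]{Kr1} P. B. Kronheimer, \emph{The construction of ALE spaces as hyper-K\"ahler quotients}, J. Differential Geom. \textbf{29} (1989), 665--683.

\bibitem[Kr2]{Kr2} P. B. Kronheimer, \emph{Instantons and the geometry of the nilpotent variety}, J. Differential Geom. \textbf{32} (1990), 473--490.

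\bibitem[KN]{KN} P. B. Kronheimer and H. Nakajima, \emph{Yang--Mills instantons on ALE gravitational instantons}, Math. Ann. \textbf{288} (1990), 263--307.

\bibitem[Li]{Li} Y. Li, \emph{Quiver varieties and symmetric pairs}, Represent. Theory \textbf{23} (2019), 1--56.

\bibitem[Ma]{Ma} A. Maffei, \emph{Quiver varieties of type A}, Comment. Math. Helv. \textbf{80} (2005), 1--27.

\bibitem[Na1]{Na1} H. Nakajima, \emph{Instantons on ALE spaces, quiver varieties, and Kac--Moody algebras}, Duke Math. J. \textbf{76} (1994), 365--416.

\bibitem[Na2]{Na2} H. Nakajima, \emph{Sheaves on ALE spaces and quiver varieties}, Mosc. Math. J. \textbf{7} (2007), 699--722.

\bibitem[Na3]{Na3} H. Nakajima, \emph{Instantons on ALE spaces for classical groups}, arXiv:1801.06286.

\bibitem[Pr]{Pr} A. Premet, \emph{Special transverse slices and their enveloping algebras}, Adv. Math. \textbf{170} (2002), 1--55.

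\bibitem[Sl]{Sl} P. Slodowy, \emph{Simple singularities and simple algebraic groups}, Lecture Notes in Math. 815, Springer, 1980.

\bibitem[Ta]{Ta} Y. Tachikawa, \emph{Moduli spaces of $SO(8)$ instantons on smooth ALE spaces as Higgs branches of 4d $\mathcal N=2$ supersymmetric theories}, arXiv:1402.4200.

\end{thebibliography}

\end{document}
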